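\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\title[Dimensions and multiplicities of Hodge loci]{Dimensions and multiplicities of Hodge loci of linear combinations of two linear subvarieties}
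\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\Ps^{2k+1}$ be a smooth hypersurface of degree $d\geq 2+\frac2k$ containing two $k$-planes $\Pi_1,\Pi_2$ which meet in dimension $k-c$. We compute the dimension of the Hodge locus of $[\Pi_1]+\lambda[\Pi_2]$ for all $k,d,c$, all $\lambda\neq0$, and at every such $X$. Apart from quartic surfaces and cubic fourfolds, it can exceed the dimension of the locus where both planes deform only for $\lambda=(-1)^{c-1}$.

For the other values of $\lambda$ we give a determinantal criterion for the equality of the two loci, we list the generically nonreduced cases with their multiplicities, and we determine when the two loci have the same support at every $X$.
\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
Let $k\geq1$ and $d\geq 2+\frac2k$ be integers. Let $S$ be the polynomial ring over $\C$ in $2k+2$ variables, and let $U_d\subset S_d$ be the set of forms which define a smooth hypersurface in $\Ps^{2k+1}$. For Hodge classes $\gamma_1,\dots,\gamma_s\in H^{2k}(X,\Q)$ on $X=V(f)$ we write $\NL(\gamma_1,\dots,\gamma_s)$ for their Hodge locus. This is the germ at $f$ of the analytic subscheme of $U_d$ along which all $\gamma_i$ stay of type $(k,k)$.

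Assume that $X$ contains $k$-planes $\Pi_1,\Pi_2$ with $\dim\Pi_1\cap\Pi_2=k-c$, where $1\leq c\leq k+1$. For $\lambda\in\Q^*$ put
\[ N=\NL([\Pi_1],[\Pi_2]),\qquad N_\lambda=\NL([\Pi_1]+\lambda[\Pi_2]),\qquad \lambda_0=(-1)^{c-1}.\]
The locus $N$ is smooth and lies in $N_\lambda$. Movasati \cite[Chapters 18 and 19]{MovBook} asked how much larger $N_\lambda$ is. For quartic surfaces and cubic fourfolds, i.e., for $(k,d)\in\{(1,4),(2,3)\}$, the locus $N_\lambda$ is a smooth divisor and $N$ has codimension two. Computations at the Fermat cubic suggested that there are further cases in which $N_\lambda$ is larger than $N$ for all $\lambda$.

\begin{conjecture}[{Movasati, \cite[Conjecture 19.1]{MovBook}, \cite[Conjecture 1]{MovCub}}]\label{conMov}
Let $d=3$.
\begin{enumerate}
\item If $c=2$ then $N_{-1}$ is smooth and strictly larger than $N$.
\item If $c=3$ then $\dim N_\lambda=\dim N+1$ for all $\lambda\in\Q^*$.
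\end{enumerate}
\end{conjecture}

If $(c-1)(d-2)>2$ then $N_\lambda=N$, by results of Villaflor \cite{Vil} and Kloosterman \cite{Klo}. This leaves $c=1$ and $(d,c)\in\{(3,2),(3,3),(4,2)\}$. For these three pairs, and under the assumption $(k+1)(d-2)\geq 2d$, the main theorem of \cite{Klo} produces one hypersurface $X$ at which $N_\lambda=N$ for all $\lambda$ outside a finite set. For $(d,c)=(3,3)$ and $(4,2)$ this set is shown to be $\{0,\lambda_0\}$, so that Conjecture~\ref{conMov}(2) fails for $k\geq5$. The paper \cite{KloOne} has analogous results for $c=1$. For two coplanar lines on a surface of degree at least $5$ and $\lambda\neq1$, Maclean \cite{Mac} ($d=5$) and Dan \cite{Dan} showed that $N$ is a nonreduced component of $N_\lambda$.

These results describe $N_\lambda$ at a general point of $N$. At special points further components can appear \cite[Theorem 1.4]{Klo}. Our main result holds at every point, and in the whole range of parameters.

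\begin{theorem}\label{thmMain}
Suppose $(k,d)\notin\{(1,4),(2,3)\}$. Let $X\subset\Ps^{2k+1}$ be any smooth hypersurface of degree $d$ containing two $k$-planes which meet in dimension $k-c$.
\begin{enumerate}
\item For all $\lambda\in\Q\setminus\{0,\lambda_0\}$ we have $\dim N_\lambda=\dim N$.
\item The locus $N_{\lambda_0}$ is smooth, and
\[ \dim N_{\lambda_0}-\dim N=\begin{cases}
\binom{k+1}{2}&\text{if } c=1,\ d\geq4,\\
\binom{k}{2}&\text{if } (d,c)=(3,1),\\
k-1&\text{if } (d,c)=(3,2),\\
1&\text{if } (d,c)\in\{(3,3),(4,2)\},\\
0&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{theorem}

Thus the first part of Conjecture~\ref{conMov} is true, and for $k\geq3$ the equality in the second part holds precisely when $\lambda=1$. In one subcase of Theorem~\ref{thmMain}(1), namely split cubics with $c=1$ and $k\geq6$, we use the Eisenbud--Green--Harris conjecture, which is proved in the recent preprint \cite{EGH}. Nothing else in this paper depends on that preprint.

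Next we determine the scheme structure at a general point.

\begin{theorem}\label{thmMult}
Suppose $(k,d)\notin\{(1,4),(2,3)\}$. The space of forms of degree $d$ vanishing on $\Pi_1\cup\Pi_2$ has a dense Zariski open subset on which the following holds for all $\lambda\in\Q\setminus\{0,\lambda_0\}$. We have $(N_\lambda)_{\red}=N$, and an affine subspace through $f$ complementary to $T_XN$ meets $N_\lambda$ in $\Spec R$, with $R$ as follows:
\[\begin{array}{c|c|l}
R&\text{multiplicity}&(d,c,k)\\ \hline
\C[s]/\langle s^2\rangle&2&(3,3,3),\ (3,3,4),\ (4,2,2),\ (5,1,2),\ (d,1,1)\\
\C[s,t]/\langle s,t\rangle^2&3&(3,1,3),\ (3,1,4),\ (3,2,4),\ (4,1,2)\\
\C[s,t]/\langle s^2,t^2\rangle&4&(3,2,3)\\
\C&1&\text{all other cases.}
\end{array}\]
\end{theorem}

The last row shows that the finite set in the main theorems of \cite{Klo,KloOne} can always be taken to be $\{0,\lambda_0\}$. We can also decide when no further components occur at all.

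\begin{theorem}\label{thmSupp}
Fix $k,d,c$ and $\lambda\in\Q\setminus\{0,\lambda_0\}$. The equality $(N_\lambda)_{\red}=N$ holds at every smooth $X$ if and only if $d\geq6$ or $(c-1)(d-2)>2$.
\end{theorem}

For $d\geq6$ this yields the embedded components expected in \cite{KloOne}, see Remark~\ref{rmkEmb}. For $d\leq5$ Proposition~\ref{prpLines} gives explicit necessary conditions for a further component to pass through $X$. We do not classify these components.

The proofs rest on a calculation which is valid for pairs of complete intersections. Put $m=k+1-c$. Let $x=(x_1,\dots,x_c)$, $y=(y_1,\dots,y_c)$ and $z=(z_1,\dots,z_m)$ be forms of degrees between $1$ and $d-1$ which together form a regular sequence. Suppose that the smooth hypersurface $X=V(f)$ contains $Y_1=V(x,z)$ and $Y_2=V(y,z)$. Then
\begin{equation}\label{eqf}
f=\sum_{i,j=1}^c x_iy_jQ_{ij}+\sum_{j=1}^m z_jP_j
\end{equation}
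for suitable forms $Q_{ij}$ and $P_j$, cf.\ \cite[Section 2.2]{Klo}. Let $D$ be the determinant of $Q=(Q_{ij})$ and let $Q^{ij}$ be the cofactor of $Q_{ij}$. Put
\[ I=\langle x,y,z,P\rangle,\qquad B=S/I,\qquad e=\sum_{i=1}^c(\deg x_i+\deg y_i)-(c-1)d,\]
so that $D$ has degree $d-e$. Define a vector space and a cone in it by
\begin{align*}
K&=\{b\in B_e\colon bD\in I\},\\
C&=\{b\in K\colon b^2D\in I^2\text{ and } b^2Q^{ij}\in I\text{ for all }i,j\}.
\end{align*}
These conditions do not depend on the lift of $b$ to $S_e$.

\begin{theorem}\label{thmCI}
Let $N=\NL([Y_1],[Y_2])$ and $N_\lambda=\NL([Y_1]+\lambda[Y_2])$.
\begin{enumerate}
\item The loci $N$ and $N_{\lambda_0}$ are smooth, and $\dim N_{\lambda_0}=\dim N+\dim B_e$.
\item If $\lambda\neq0,\lambda_0$ then $T_XN_\lambda/T_XN\cong K$. In particular, $N_\lambda=N$ if and only if $K=0$.
\item If $\lambda\neq0,\lambda_0$ and $C=0$ then $(N_\lambda)_{\red}=N$.
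\end{enumerate}
\end{theorem}

The case $e<0$ is treated in \cite[Theorem 1.5]{Klo}. The deformations $f+bD$ which prove (1) were found for planes with $(d,c)=(3,3)$ and $(4,2)$ in \cite[Section 6]{Klo}. For $(d,c)=(3,2)$ they correspond to the cubic ruled cycles of \cite{MovCub}, where Conjecture~\ref{conMov}(1) is checked by computer for $k\leq6$. The equations of $C$ come from the quadratic fundamental form introduced by Maclean \cite{Mac}, which Duque Franco and Villaflor \cite{DV} evaluated for two planes in a Fermat hypersurface. Like Movasati we work with Taylor series of periods. The point is that for a complete intersection the terms of order at most two obey a simple rule on every smooth hypersurface (Lemma~\ref{lemRule}).

Section~\ref{secPrelim} collects the facts on complete intersection ideals and on periods that we need. In Section~\ref{secPairs} we prove Theorem~\ref{thmCI}. In Section~\ref{secMov} we return to planes and prove Theorem~\ref{thmMult}, as well as Theorem~\ref{thmMain} apart from split cubics with $c=1$. These are the subject of Section~\ref{secSplit}. Section~\ref{secExa} contains the examples which complete the proof of Theorem~\ref{thmSupp}.

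\section{Preliminaries}\label{secPrelim}
\subsection{Complete intersection ideals}
An ideal generated by a regular sequence of $n$ forms of degrees $d_1,\dots,d_n$ in $n$ variables defines an Artinian Gorenstein algebra of socle degree $\sum(d_i-1)$. So multiplication into the socle is a perfect pairing, and $\Ann(\Ann(\mathfrak c))=\mathfrak c$ for every ideal $\mathfrak c$ of this algebra. We write $h_{\mathfrak a}$ for the Hilbert function of the quotient by $\mathfrak a$.

\begin{lemma}\label{lemLink}
Let $\mathfrak a\subset\mathfrak b$ be two such ideals, and let $L$ be a matrix expressing the generators of $\mathfrak a$ in terms of those of $\mathfrak b$. Then $\mathfrak a:\mathfrak b=\mathfrak a+\langle\det L\rangle$ and $\mathfrak a:\det L=\mathfrak b$.
\end{lemma}
\begin{proof}
The first equality is the classical linkage formula, see \cite[Section 2.3]{BH}. The second follows by taking annihilators.
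\end{proof}

\begin{lemma}\label{lemCoprime}
Let $W$ be the linear span of a regular sequence of forms of the same degree. Then two linearly independent elements of $W$ are coprime, and up to scalars $W$ contains only finitely many squares.
\end{lemma}
\begin{proof}
Every basis of $W$ is a regular sequence, which gives the first claim. If $u'$ is a tangent vector to $\{u\colon u^2\in W\}$ at $u\neq0$ then $uu'\in W$. The first claim then forces $u'\in\C u$.
\end{proof}

\subsection{Periods}
Put $\sigma=(k+1)(d-2)$. Our assumption on $d$ says that $\sigma\geq d$. Let $\Omega$ be the standard generator of $H^0(\Omega^{2k+1}_{\Ps^{2k+1}}(2k+2))$. For $\gamma\in H^{2k}(X,\Q)$ and $A\in S_{\nu d-2k-2}$ define
\[ \pi_{\gamma,f}(A)=(\nu-1)!\int_X\gamma\cup\Res\frac{A\Omega}{f^\nu}.\]
The degrees $\sigma-d$, $\sigma$ and $\sigma+d$ correspond to $\nu=k$, $k+1$ and $k+2$. By Griffiths \cite{Gri} the residues with given $\nu$ span $F^{2k+1-\nu}H^{2k}(X,\C)_{\prim}$. Hence the ideal of $\NL(\gamma)$ is generated by the functions $f'\mapsto\pi_{\gamma,f'}(A)$ with $A\in S_{\sigma-d}$, where $\gamma$ is moved by parallel transport. Expanding $(f+g)^{-\nu}$ we find, for small $g\in S_d$,
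\begin{equation}\label{eqTaylor}
\pi_{\gamma,f+g}(A)=\sum_{n\geq0}\frac{(-1)^n}{n!}\pi_{\gamma,f}(Ag^n).
\end{equation}
In particular, $T_X\NL(\gamma)$ consists of the $g\in S_d$ such that $\pi_{\gamma,f}(Ag)=0$ for all $A\in S_{\sigma-d}$. If $\partial$ is a partial derivative, Griffiths' reduction of the pole order reads
\begin{equation}\label{eqPole}
\pi_{\gamma,f}(H\,\partial f)=\pi_{\gamma,f}(\partial H).
\end{equation}

The first part of the next lemma is well known \cite{Vil,KloCI}.

\begin{lemma}\label{lemRule}
Suppose $f=\sum_{i=0}^k\xi_ih_i$ lies in $U_d$, with $\xi_i,h_i$ forms of positive degree. Let $Y=V(\xi)$ and $\pi=\pi_{[Y],f}$.
\begin{enumerate}
\item The sequence $(\xi,h)$ is regular, the kernel of $\pi$ on $S_\sigma$ is $\langle\xi,h\rangle_\sigma$, and $T_X\NL([Y])=\langle\xi,h\rangle_d$.
\item Whenever the argument on the left has degree $\sigma+d$, we have
\[ \pi(H\xi_i\xi_j)=0,\qquad \pi(Hh_ih_j)=0,\qquad \pi(H\xi_ih_j)=\begin{cases}\pi(H)&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}\]
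\end{enumerate}
\end{lemma}
\begin{proof}
A common zero of $\xi$ and $h$ would be a singular point of $X$. So the sequence is regular, and $S/\langle\xi,h\rangle$ has socle degree $\sigma$.

Choose forms $\alpha_i,\beta_i$ of the same degrees as $\xi_i,h_i$, and put $g=\sum(\alpha_ih_i+\beta_i\xi_i)$. The cycle $Y$ deforms along $f_t=\sum(\xi_i+t\alpha_i)(h_i+t\beta_i)$. Hence $\pi_{[Y],f_t}(A)=0$ for all $A\in S_{\sigma-d}$. By \eqref{eqTaylor} the coefficients of $t$ and $t^2$ give
\[ \pi(Ag)=0,\qquad \pi(Ag^2)=2\sum_i\pi(A\alpha_i\beta_i).\]
Since $\sigma-d\geq0$, polarizing the second identity yields (2).

The first identity shows that $\pi$ vanishes on the hyperplane $\langle\xi,h\rangle_\sigma$. The cycle $Y$ is disjoint from the $k$-dimensional cycle $V(h)\subset X$, so $[Y]_{\prim}\neq0$. This class lies in $F^k$ and has nonzero self-intersection by the Hodge--Riemann relations. Hence $\pi$ is nonzero on $S_\sigma$. The tangent space is now given by Gorenstein duality.
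\end{proof}

\section{Hodge loci of two complete intersections}\label{secPairs}
In this section $f$ is as in \eqref{eqf}, and $N$ and $N_\lambda$ are as in Theorem~\ref{thmCI}.

\begin{notation}
We regard $x$ and $y$ as column vectors. Lemma~\ref{lemRule} applies to $Y_1$ with $\xi=(x,z)$, $h=(Qy,P)$, and to $Y_2$ with $\xi=(y,z)$, $h=(Q^Tx,P)$. Put
\[ I_1=\langle x,z,Qy,P\rangle,\qquad I_2=\langle y,z,Q^Tx,P\rangle.\]
Then $I=I_1+I_2$, and $B$ is an Artinian complete intersection of socle degree $\sigma-d+e$. We write $\pi_i=\pi_{[Y_i],f}$, $\pi=\pi_1+\lambda\pi_2$ and $\mu=\lambda\lambda_0$.

Let $\Theta$ be the set of all tuples $\theta=(x,y,z,P,Q)$ of the given degrees for which the form $f_\theta$ defined by \eqref{eqf} lies in $U_d$. It is Zariski open in an affine space.
\end{notation}

\subsection{Tangent spaces}
We will use the following remark twice. If a map from a smooth germ to an analytic germ is surjective on Zariski tangent spaces, then the target is smooth and the map is a submersion. The next lemma is stated in \cite[Remark 2.5 and Proposition 3.9]{Klo}, the smoothness in the case of planes.

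\begin{lemma}\label{lemN}
We have $I_1\cap I_2=\langle z,P,Qy,Q^Tx,(x_iy_j)_{i,j}\rangle$. The locus $N$ is smooth, and $\theta\mapsto f_\theta$ is locally a submersion from $\Theta$ to $N$.
\end{lemma}
\begin{proof}
The listed forms lie in $I_1\cap I_2$. Conversely, take $g\in I_1\cap I_2$ and work modulo $\langle z,P\rangle$. Write $g=\alpha\cdot x+\beta\cdot Qy=\alpha'\cdot y+\beta'\cdot Q^Tx$. Then $g-\beta\cdot Qy-\beta'\cdot Q^Tx$ lies in $\langle x\rangle\cap\langle y\rangle$. This ideal equals $\langle x\rangle\langle y\rangle$, because $(x,y)$ is a regular sequence modulo $\langle z,P\rangle$.

It follows that the differential of $\theta\mapsto f_\theta$ has image $(I_1\cap I_2)_d=T_XN$.
\end{proof}

By Lemma~\ref{lemLink}, multiplication by $D$ maps $B$ isomorphically onto the annihilator of $I$ in $S/I_i$, for $i=1,2$. Therefore
\[ \rho(H)=\pi_1(HD)\]
is a nonzero linear form on the socle of $B$.

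\begin{lemma}\label{lemDet}
For all small $b\in S_e$ the form $f+bD$ lies in $N_{\lambda_0}$. If $e\geq0$ then $\lambda\pi_2(HD)=-\mu\rho(H)$ for all $H\in S_{\sigma-d+e}$.
\end{lemma}
\begin{proof}
Replacing one $\xi_i$ by $h_i$ changes the sign of $[V(\xi)]_{\prim}$, since the sum of the two cycles is cut out on $X$ by $k$ forms. Hence the cycle $Z=[V(Qy,z)]-[Y_2]$ has primitive class
\[ (-1)^c[Y_1]_{\prim}-[Y_2]_{\prim}=(-1)^c([Y_1]+\lambda_0[Y_2])_{\prim}.\]
The schemes $V(Qy,z)$ and $Y_2$ coincide where $D\neq0$. So $Z$ is supported on $V(Qy,z,D)$, which lies in $V(f+bD)$ for every $b$. This proves the first claim. It implies that $(\pi_1+\lambda_0\pi_2)(AbD)=0$ for all $A\in S_{\sigma-d}$ and $b\in S_e$, which is the second claim.
\end{proof}

\begin{proposition}\label{prpTan}
Let $\lambda\neq0$. A form $g\in S_d$ lies in $T_XN_\lambda$ if and only if there is a $b\in B_e$ with
\[ g\equiv\mu bD\bmod I_1\qquad\text{and}\qquad g\equiv bD\bmod I_2.\]
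The map $g\mapsto b$ identifies $T_XN_\lambda/T_XN$ with $B_e$ if $\lambda=\lambda_0$, and with $K$ otherwise.
\end{proposition}
\begin{proof}
Suppose $\pi(Ag)=0$ for all $A\in S_{\sigma-d}$. Taking for $A$ the multiples of $y_j$ we get $\pi_1(Ag)=0$, so that $y_jg\in I_1$ by Gorenstein duality. Hence $g\equiv b_1D\bmod I_1$ for a unique $b_1\in B_e$. In the same way $g\equiv bD\bmod I_2$ for a unique $b\in B_e$. If $e<0$ we are done. Otherwise Lemma~\ref{lemDet} gives $\pi(Ag)=\rho(A(b_1-\mu b))$ for any $g$ of this shape, and this vanishes for all $A$ if and only if $b_1=\mu b$.

Finally, $S/(I_1\cap I_2)$ is the fibre product of $S/I_1$ and $S/I_2$ over $B$. So a given $b$ occurs if and only if $(\mu-1)bD\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCI}(1) and (2)]
By Lemma~\ref{lemDet} the map $(\theta,b)\mapsto f_\theta+bD_\theta$ sends a germ of $\Theta\times S_e$ to $N_{\lambda_0}$. By Lemma~\ref{lemN} and Proposition~\ref{prpTan} it is surjective on tangent spaces. This gives (1). Part (2) follows from Proposition~\ref{prpTan} and the smoothness of $N$.
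\end{proof}

\subsection{Second order obstructions}
From now on we assume $\lambda\neq0,\lambda_0$, that is, $\mu\neq0,1$.

\begin{proposition}\label{prpQuad}
Let $g\in T_XN_\lambda$ correspond to $b\in K$. Lift $b$ to $S_e$ and write
\[ bD=\sum u_ix_i+\sum v_jy_j+\sum r_jP_j+\sum r'_jz_j.\]
If $A\in S_{\sigma-d}$ equals $H$ times $z_j$, $P_j$, $(Qy)_i$, $(Q^Tx)_j$ or $x_iy_j$, then $\pi(Ag^2)$ equals $\mu(1-\mu)$ times
\[ \rho(Hbr_j),\quad\rho(Hbr'_j),\quad\rho(Hbu_i),\quad\rho(Hbv_j)\quad\text{or}\quad-\rho(Hb^2Q^{ij}),\]
respectively. The common zero locus in $K$ of these quadrics is $C$.
\end{proposition}
\begin{proof}
We first show that $\pi(Ag^2)$ depends only on $b$. Keep $H$ fixed, so that $A$ becomes a function of $\theta$. Then $\pi(Ag)=0$ for all $\theta$, since $A\in I_1\cap I_2$. Differentiate this identity along a curve in $\Theta$ on which $f_\theta$ has a given derivative $g'\in T_XN$. By \eqref{eqTaylor} we get $\pi(Agg')=\pi(\dot Ag)$, and this is zero for every $g\in T_XN_\lambda$.

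So we may take $g=g_x+\mu g_y$, with $g_x=\sum u_ix_i$ and $g_y=\sum v_jy_j$. By Lemma~\ref{lemRule} the form $\pi_i$ vanishes on $(I_i^3)_{\sigma+d}$. Therefore
\begin{equation}\label{eqSum}
\pi(Ag^2)=2\mu\pi_1(Ag_xg_y)+\mu^2\pi_1(Ag_y^2)+2\mu\lambda\pi_2(Ag_xg_y)+\lambda\pi_2(Ag_x^2).
\end{equation}
We claim that $\pi_1$ takes the following values:
\[\begin{array}{c|ccccc}
A&Hz_j&HP_j&H(Qy)_i&H(Q^Tx)_j&Hx_iy_j\\ \hline
Ag_xg_y&0&0&\rho(Hbu_i)&0&0\\
Ag_y^2&-\rho(Hbr_j)&-\rho(Hbr'_j)&-\rho(Hbu_i)&\rho(Hbv_j)&\rho(Hb^2Q^{ij})
\end{array}\]
Since $g_y\equiv bD\bmod I_1$, we have $\pi_1(H'g_y)=\rho(H'b)$ for $H'\in S_{\sigma-d}$. The first row now follows from Lemma~\ref{lemRule}(2). For the second row we use
\[ g_y^2=bDg_y-g_y\Big(g_x+\sum r_jP_j+\sum r'_jz_j\Big),\qquad Dy_j=\sum_iQ^{ij}(Qy)_i.\]
In the first three columns the summand $bDg_y\in\langle Qy\rangle$ contributes nothing, and the other summand gives the stated value. In the last two columns $A\in\langle x\rangle$, and only $bDg_y$ contributes. In the fourth column we expand $Dg_y$ and get
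\[ \pi_1\Big(Hb\sum_{i,l}Q_{ij}Q^{il}v_l\Big)=\pi_1(HbDv_j)=\rho(Hbv_j).\]
In the fifth column we expand $Dy_j$ and get $\pi_1(HbQ^{ij}g_y)=\rho(Hb^2Q^{ij})$.

The table for $\lambda\pi_2$ is obtained by exchanging the roles of $x$ and $y$ and replacing $\rho$ by $-\mu\rho$. Substituting both tables in \eqref{eqSum} gives the formulas.

By Gorenstein duality all the quadrics vanish at $b$ if and only if the forms $bu_i$, $bv_j$, $br_j$, $br'_j$ and $b^2Q^{ij}$ lie in $I$. Since $I/I^2$ is a free $B$-module with basis $x,y,z,P$, this means that $b\in C$.
\end{proof}

\begin{construction}\label{conE}
Fix $\theta_0\in\Theta$ with $f_{\theta_0}=f$, and a complement $T$ of $T_XN$ in $S_d$. The map $(\theta,g)\mapsto f_\theta+g$ from $\Theta\times T$ to $S_d$ is a submersion at $(\theta_0,0)$, and locally the preimage of $N$ is $\Theta\times0$. Let $M$ be the preimage of $N_\lambda$. It is defined by the equations
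\begin{equation}\label{eqM}
-\pi(Ag)+\tfrac12\pi(Ag^2)-\dots=0\qquad(A\in S_{\sigma-d}),
\end{equation}
where $\pi$ is computed on $V(f_\theta)$. If $A$ varies with $\theta$ inside $I_1\cap I_2$, the linear term vanishes identically.

Blow up $\Theta\times0$, and let $\widetilde M$ be the closure of $M\setminus(\Theta\times0)$. Let $E$ be the intersection of $\widetilde M$ with the exceptional divisor. At each of its points we have $\dim E=\dim\widetilde M-1$. The set $E$ consists of the normal directions along which $N_\lambda\setminus N$ approaches $N$, so it does not depend on $T$. Letting $\theta_0$ vary, we obtain a closed analytic subset $E$ of the bundle over $\Theta$ with fibres $\Ps(S_d/T_XN)$.
\end{construction}

\begin{lemma}\label{lemE}
The fibre of $E$ over each $\theta\in\Theta$ is contained in the corresponding $\Ps(C)$. If this fibre is empty, then $(N_\lambda)_{\red}=N$ at $f_\theta$. If $\dim E<\dim\Theta$ at all points of this fibre, then $\dim N_\lambda=\dim N$ at $f_\theta$.
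\end{lemma}
\begin{proof}
A point $(\theta,[g])$ of $E$ is a limit of points $(\theta_n,t_ng_n)\in M$ with $t_n\to0$ and $g_n\to g$. Dividing \eqref{eqM} by $t_n$ shows that $g\in T_XN_\lambda$. Dividing the equations with $A\in I_1\cap I_2$ by $t_n^2$ shows that the quadrics of Proposition~\ref{prpQuad} vanish at $g$.

Now let $M'$ be a component of the germ of $M$ at $(\theta,0)$ other than $\Theta\times0$. The blow-up is proper, so the strict transform of $M'$ has a point over $\theta$. At this point $\dim E\geq\dim M'-1$. This gives the other two claims.
\end{proof}

This lemma proves Theorem~\ref{thmCI}(3).

\section{Movasati's conjecture}\label{secMov}
In this section and the next $x,y,z$ are linear and $Y_i=\Pi_i$. Then
\[ e=2-(c-1)(d-2).\]
The set $\Theta$ is nonempty, because the Fermat hypersurface contains such pairs of planes. Let $\C[w]=\C[w_1,\dots,w_m]=S/\langle x,y,z\rangle$ be the coordinate ring of $\Pi_1\cap\Pi_2$. Denote by $p_j$, $\bar Q$ and $\Delta$ the images of $P_j$, $Q$ and $D$ in $\C[w]$, and let $W$ be the span of the $p_j$. For fixed $x,y,z$ the pair $(p,\bar Q)$ depends linearly and surjectively on the form $f$ vanishing on $\Pi_1\cup\Pi_2$.

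The algebra $B=\C[w]/\langle p\rangle$ has Hilbert series $(1+t+\dots+t^{d-2})^m$. So Theorem~\ref{thmMain}(2) follows from Theorem~\ref{thmCI}(1). By Theorem~\ref{thmCI}(2), we have $N_\lambda=N$ if and only if multiplication by $\Delta$ from $B_e$ to $B_d$ is injective. This settles the case $e<0$, and we assume from now on that $e\geq0$.

For $b\in K$ we can write $b\Delta=\sum r_jp_j$ with linear forms $r_j$. We will use only the following equations of $C$:
\begin{equation}\label{eqC}
br_j=0\ \text{ in }B\ \text{ for all }j,\qquad\text{and}\qquad b^2=0\ \text{ in }B\ \text{ if }c=1.
\end{equation}

\subsection{The cone of obstructions}
\begin{proposition}\label{prpLines}
If $d\geq6$ then $C=0$. If $\Delta\neq0$ then $\Ps(C)$ is finite, and it is empty unless one of the following holds:
\begin{enumerate}
\item $(d,c)\in\{(3,2),(4,1)\}$, and $\Delta$ is a square or lies in $W$;
\item $(d,c)=(3,1)$, and $\Delta$ divides a nonzero element of $W$.
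\end{enumerate}
\end{proposition}
\begin{proof}
If $d\geq6$ then $c=1$, $e=2$ and $B_4=\C[w]_4$. So $b^2=0$ implies $b=0$. Now suppose that $\Delta\neq0$ and that $b\in C$ is nonzero.

Assume first that $(d,c)\neq(3,1)$. Then $e\leq d-2$ and $B_e=\C[w]_e$. Some $r=r_j$ is nonzero, and $br$ is a nonzero element of $\langle p\rangle$ of degree $e+1$. Hence $e=d-2$, i.e., $(d,c)\in\{(3,2),(4,1)\}$. All $br_j$ lie in $W$, so by Lemma~\ref{lemCoprime} all $r_j$ are multiples of $r$. Thus $b\Delta=rp'$ with $p'\in W$. If $p'$ is proportional to $br$, then $\Delta$ is proportional to $r^2$. This determines $r$, and by Lemma~\ref{lemCoprime} also $b$, up to scalars. Otherwise $p'$ is coprime to $b$. Then $b$ is proportional to $r$, so $\Delta\in W$ and $b^2\in W$. By Lemma~\ref{lemCoprime} there are finitely many such $b$ up to scalars.

Assume now that $(d,c)=(3,1)$. Then $m=k$, the form $\Delta$ is linear, and $\Ann(b)_1$ contains $\Delta$ and all $r_j$. The algebra $B/\Ann(b)$ is nonzero in degree $k-2$. On the other hand, the quotient of $B$ by three independent linear forms is a quotient of a complete intersection of $k-3$ quadrics in $k-3$ variables, so it vanishes in that degree. Hence $\dim\Ann(b)_1\leq2$.

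The $r_j$ are not all multiples of $\Delta$, since $b\notin W$. So $\Ann(b)_1$ has a basis $\Delta,r$. After changing the lift of $b$ by an element of $W$ we have $b\Delta=rp'$ with $0\neq p'\in W$. Therefore $p'=\Delta\ell$ and $b=r\ell$ for a linear form $\ell$. By Lemma~\ref{lemCoprime} the form $\ell$ is determined by $\Delta$ up to a scalar. Taking $p'$ as one of the generators of $\langle p\rangle$, we see that $\Ann(\ell)=\Delta B$, and that $B/\Delta B$ is a complete intersection of $k-1$ quadrics. The equation $br=0$ says that $r^2=0$ in $B/\Delta B$. By Lemma~\ref{lemCoprime} this leaves, up to scalars, finitely many choices for $r$ modulo $\Delta$, and hence for $b$.
\end{proof}

Together with Theorem~\ref{thmCI} this proves the ``if'' part of Theorem~\ref{thmSupp}.

\subsection{General hypersurfaces}
\begin{proof}[Proof of Theorem~\ref{thmMult}]
We impose finitely many Zariski open conditions on $(p,\bar Q)$, none of which involves $\lambda$. It suffices to satisfy each of them in one example. In all examples $p_j=w_j^{d-1}$, and we put $\ell=w_1+\dots+w_m$.

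Since $(k,d)\notin\{(1,4),(2,3)\}$ we have $m\geq1$, so $\Delta\neq0$ in general. If $(d,c)\in\{(3,2),(4,1)\}$ then $m\geq2$, and $\Delta=w_1w_2$ is neither a square nor in $W$. If $(d,c)=(3,1)$ then $m\geq3$, and $\Delta=\ell$ divides no nonzero element of $W$. By Proposition~\ref{prpLines} we have $C=0$ in general, and therefore $(N_\lambda)_{\red}=N$.

Take for $\bar Q$ the scalar matrix $\ell^{d-2}$, so that $\Delta=\ell^{d-e}$. The algebra $B$ is the cohomology ring of $(\Ps^{d-2})^m$. By the hard Lefschetz theorem $\Delta\colon B_e\to B_d$ has maximal rank, and it is injective if $\sigma\geq2d$. In that case $R=\C$. The triples with $e\geq0$ and $\sigma<2d$ are those in the first three rows of the table. For these we have in general $\dim K=\dim B_e-\dim B_d$, which equals $1$ in the first row and $2$ in the second and third rows.

Restrict the equations \eqref{eqM} to $f+T$, and solve a maximal set of them with independent linear parts. This exhibits $\Spec R$ in a smooth germ with tangent space $K$, where it is cut out by
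\[ \dim S_{\sigma-d}-\codim T_XN_\lambda\]
equations without linear term. The span of their quadratic parts contains the quadrics of Proposition~\ref{prpQuad}, which have no common nontrivial zero. If $\dim K=1$ this gives $R\cong\C[s]/\langle s^2\rangle$.

For $(d,c,k)=(3,2,3)$ we have $\codim N=2h_{I_1}(3)-h_I(3)=8$, so there are $8-6=2$ equations. Their quadratic parts span a base point free pencil of binary quadrics, and such a pencil is spanned by two squares $s^2,t^2$. The ideal then contains $\langle s,t\rangle^3$, so $R\cong\C[s,t]/\langle s^2,t^2\rangle$.

In the second row it remains to show that in general the quadrics \eqref{eqC} span all quadrics on $K$. This is an open condition on the set where $\dim K=2$. In the first three examples below we keep $\Delta=\ell^{d-e}$. Then $K$ is the plane $b_1+b_2+b_3=0$, on which $b_1b_2$, $b_1b_3$, $b_2b_3$ are linearly independent. By symmetry it suffices to find one of these products.
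\begin{itemize}
\item Case $(3,1,3)$. Here $b=b_1w_2w_3+b_2w_1w_3+b_3w_1w_2$ and $r_1=b_3w_2+b_2w_3$. So $br_1=2b_2b_3w_1w_2w_3$.
\item Case $(3,1,4)$. Here
\[ b=b_1(w_1w_2+w_3w_4)+b_2(w_1w_3+w_2w_4)+b_3(w_1w_4+w_2w_3)\]
and $r_1=b_1w_2+b_2w_3+b_3w_4$. The coefficient of $w_1w_2w_3$ in $br_1$ is $2b_1b_2$.
\item Case $(3,2,4)$. Here $b=b_1w_1+b_2w_2+b_3w_3$ and $r_1=b+2b_1(w_2+w_3)$. The coefficient of $w_1w_2$ in $br_1$ is $2b_1(b_1+b_2)=-2b_1b_3$.
\item Case $(4,1,2)$. Take $\Delta=w_1w_2$. Then $K$ consists of the forms $b=b_1w_1^2+b_2w_2^2$, and $r_1=b_1w_2$, $r_2=b_2w_1$. We get $br_1=b_1^2w_1^2w_2$, $br_2=b_2^2w_1w_2^2$ and $b^2=2b_1b_2w_1^2w_2^2$.
\end{itemize}
In each case $R\cong\C[s,t]/\langle s,t\rangle^2$.
\end{proof}

\begin{remark}\label{rmkEmb}
Let $c=1$, $d\geq6$ and $k\geq2$. Then $N_\lambda$ has support $N$ at every $X$, and it is generically reduced. So it has an embedded component through $X$ precisely when $K\neq0$. This applies to the split hypersurfaces of \cite[Section 5]{Klo}, for which $\Delta=0$, and confirms the expectation of \cite{KloOne} in these degrees.
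\end{remark}

\subsection{Arbitrary hypersurfaces}
Let $\Theta_0\subset\Theta$ be the locus where $\Delta=0$.

\begin{proposition}\label{prpDim}
Suppose $(k,d)\notin\{(1,4),(2,3)\}$. The part of $E$ over $\Theta\setminus\Theta_0$ has dimension less than $\dim\Theta$. The same holds over $\Theta_0$, unless $(d,c)=(3,1)$ and $k\geq4$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemE} and Proposition~\ref{prpLines} the fibres of $E$ over $\Theta\setminus\Theta_0$ are finite. We saw in the previous proof that they are empty over a dense Zariski open subset. This proves the first claim.

For the second claim it suffices to show that $\codim\Theta_0\geq\dim B_e$. The cone of matrices $\bar Q$ with determinant zero meets the space of scalar matrices only in $0$. So $\codim\Theta_0\geq\dim\C[w]_{d-2}$. If $(d,c)\neq(3,1)$ then $e\leq d-2$ and $m\geq1$, so this number is at least $\dim B_e$. If $(d,c,k)=(3,1,3)$ then both numbers equal $3$.
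\end{proof}

By Lemma~\ref{lemE} this proves Theorem~\ref{thmMain}(1), unless $(d,c)=(3,1)$, $k\geq4$ and $\Delta=0$.

\section{Split case}\label{secSplit}
In this section $(d,c)=(3,1)$ and $k\geq4$, so that $\mu=\lambda$. The locus $\Theta_0$ is smooth and irreducible of codimension $k$. It parametrizes the cubics which are split in the sense of \cite{Klo}. The part of $E$ over $\Theta_0$ lies in
\[ E_0=\{(\theta,[b])\colon\theta\in\Theta_0,\ 0\neq b\in B_2,\ b^2=0\}.\]
To finish the proof of Theorem~\ref{thmMain} we show that $\dim E<\dim\Theta$.

\subsection{The case $k\geq5$}
We need the following case of the Eisenbud--Green--Harris conjecture, proved in \cite{EGH}: \emph{a homogeneous ideal of $\C[w_1,\dots,w_k]$ which contains a regular sequence of $k$ quadrics has the same Hilbert function as a monomial ideal containing $w_1^2,\dots,w_k^2$.}

\begin{proposition}
If $k\geq5$ then $\dim E_0<\dim\Theta$.
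\end{proposition}
\begin{proof}
Let $\mathcal R$ be the variety of regular sequences $p$ of $k$ quadrics in $\C[w]$. It suffices to show that the pairs $(p,b)$ with $b\in B_2$ and $b^2=0$ form a set of dimension at most $\dim\mathcal R+k$.

Consider first the pairs with $\Ann(b)_1=0$. The algebra $B/\Ann(b)$ is Gorenstein of socle degree $k-2$, so its Hilbert function satisfies $h(k-3)=h(1)=k$. We claim that $h(2)\geq\binom k2-k$. This is clear for $k=5$. For $k\geq6$ the quoted result gives a simplicial complex with $h(i)$ faces of cardinality $i$, for all $i$. Since $k=\binom{k-2}{k-3}+\binom{k-4}{k-4}+\binom{k-5}{k-5}$, the Kruskal--Katona theorem \cite[Section II.2]{Sta} gives
\[ h(2)\geq\binom{k-2}{2}+\binom{k-4}{1}+\binom{k-5}{0}=\binom k2-k.\]
So $\dim\Ann(b)_2\leq k$. For fixed $p$ the tangent space to $\{b^2=0\}$ at $b$ lies in $\Ann(b)_2$, and the bound follows.

For the other pairs, fix a nonzero linear form $\ell$ and consider all $(p,b)$ with $\ell b=0$ in $B$. Write $\ell b=\sum r_jp_j$. The images $\bar r_j$ of the $r_j$ in $\C[w]/\langle\ell\rangle$, together with $p$, determine $b\in B_2$. This ring has $n=k-1\geq4$ variables. The tuples $(\bar r_1,\dots,\bar r_k)$ spanning a space of dimension $a$ form a variety of dimension
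\[ a(2n+1-a)=\sum_{i=n-a+1}^n2i.\]
For each of them, the equation $\sum r_jp_j\equiv0\bmod\ell$ imposes
\[ \dim\langle\bar r_1,\dots,\bar r_k\rangle_3=\sum_{i=n-a+1}^n\binom{i+1}2\]
independent linear conditions on $p$. The difference $\binom{i+1}2-2i$ equals $-1,-1,0$ for $i=1,2,3$, and is at least $2$ for $i\geq4$. So these pairs form a set of dimension at most $\dim\mathcal R$. Varying $\ell$ adds at most $k-1$ to the dimension.
\end{proof}

\subsection{The case $k=4$}
Here $b^2=0$ defines a smooth quadric in $\Ps(B_2)=\Ps^5$. So $E_0$ is a connected manifold of dimension $\dim\Theta$, and we need an obstruction of order three.

\begin{proposition}
If $k=4$ then $\dim E<\dim\Theta$.
\end{proposition}
\begin{proof}
Suppose not. By Proposition~\ref{prpDim} the closed analytic set $E$ then contains all of $E_0$. Consider the point $\theta_0$ given by
\[ f=xy(x+y)+\sum_{j=1}^4z_j(w_j^2+z_j^2),\]
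and let $b=w_1(w_2+w_3+w_4)+w_4(w_3-w_2)$. Then $b^2=0$ in $B$, so $(\theta_0,[b])\in E_0$. For $q=\sum q_iw_i$ the coefficients of $bq\in B_3$ are
\[ q_2+q_3,\qquad q_2-q_3,\qquad q_2+q_4-q_1,\qquad q_1+q_3+q_4.\]
So multiplication by $b$ is injective on $B_1$.

Take for $T$ the space of forms $g_0+g_1$, with $g_0\in\C[w]_3$ and $g_1\in x\C[w]_2+y\C[w]_2$ involving only squarefree monomials. Then $b$ corresponds to $b\ell\in T$, where $\ell=x+\lambda y$. Let $\Lambda\subset\Theta$ be the four-dimensional family obtained from $\theta_0$ by replacing $Q=x+y$ with $x+y+q$, for $q\in\C[w]_1$.

At $(\theta_0,[b])$ we have $\dim\widetilde M\geq\dim\Theta+1$. So the part of $\widetilde M$ over $\Lambda$ has dimension at least $5$ at this point. The part of $E$ over $\Lambda$ has dimension at most $4$, since its fibres over $q\neq0$ are finite. Hence $N_\lambda$ contains a sequence of forms $f+g_0+g_1+g_2$ with
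\[ g_0=o(t),\qquad g_1=tb\ell+o(t),\qquad g_2=qxy,\qquad q\to0,\qquad 0\neq t\to0.\]

We expand the equations of $N_\lambda$ at $f$ by \eqref{eqTaylor}. Multiplying $x$ and $y$ by a cube root of unity preserves $f$ and both planes. So $\pi$ vanishes on a monomial unless its degree in $x,y$ is $1$ modulo $3$. Let $A\in S_2$ be homogeneous of degree one in $x,y$. Then $\pi(Ag_0^{n_0}g_1^{n_1}g_2^{n_2})$ vanishes unless $n_1\equiv n_2\bmod3$. It also vanishes if $n_0=n_1=0$, because $f+qxy\in N$ for all small $q$. Putting $\eta=|g_0|+|tq|+|t|^3$, we obtain
\begin{equation}\label{eqThird}
-\pi(Ag_0)+t\,\pi(Abq\,xy\ell)-\frac{t^3}{6}\pi(Ab^3\ell^3)=o(\eta).
\end{equation}

By Lemma~\ref{lemDet} we have $\pi((\alpha x+\beta y)H)=(\beta-\lambda\alpha)\rho(H)$ for $\alpha,\beta\in\C$ and $H\in\C[w]_4$. Next apply \eqref{eqPole}, with $\partial_xf=2xy+y^2$ and $\partial_yf=x^2+2xy$. It shows that for a quartic $\phi(x,y)$ and $H\in\C[w,z]$ we have $\pi(\phi H)=\pi(\phi'H)$, where $\phi\mapsto\phi'$ is the linear map
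\[ x^4\mapsto-2x,\quad x^3y\mapsto x,\quad x^2y^2\mapsto0,\quad xy^3\mapsto y,\quad y^4\mapsto-2y.\]

Let $a\in\C[w]_1$. For $A=a(x+y)$ the first two terms of \eqref{eqThird} add up to $(\lambda-1)\rho(ag_0)$. For $A=a\ell$ they add up to $\lambda(\lambda-1)t\rho(abq)$. Since $b$ is injective on $B_1$, it follows that $|g_0|+|tq|=O(|t|^3)+o(\eta)$. Hence $\eta=O(|t|^3)$.

Finally take $A=z_1\ell$. The first two terms of \eqref{eqThird} vanish by Lemma~\ref{lemRule}, so $\pi(z_1b^3\ell^4)=0$. On the other hand, $(\ell^4)'=(4\lambda-2)x+(4\lambda^3-2\lambda^4)y$, and the coefficient of $w_1^3w_2w_3w_4$ in $b^3$ is $6$. Writing $b^3$ as a combination of the $P_j$ modulo $\langle z\rangle$ and applying Lemma~\ref{lemRule}(2), we get
\[ \pi(z_1b^3\ell^4)=12\lambda(1-\lambda)(1-\lambda+\lambda^2)\,\rho(w_1w_2w_3w_4).\]
This is nonzero for $\lambda\in\Q\setminus\{0,1\}$, a contradiction.
\end{proof}

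This completes the proof of Theorem~\ref{thmMain}.

\section{Examples with further components}\label{secExa}
We still assume $\lambda\neq0,\lambda_0$. The following lemma holds in the setting of Section~\ref{secPairs}.

\begin{lemma}\label{lemEq}
Suppose that $B_d=0$ and $\dim B_e=1$. Let $A_1,\dots,A_n$ be a basis of $(I_1\cap I_2)_{\sigma-d}$ depending holomorphically on $\theta$. Then $M$ is isomorphic to a germ
\[ s^2\psi_1(\theta,s)=\dots=s^2\psi_n(\theta,s)=0\]
in $\Theta\times\C$, where $\psi_i(\theta,0)$ is the value on a generator of $K$ of the quadric attached to $A_i$.
\end{lemma}
\begin{proof}
We have $K=B_e$ and $h_I(\sigma-d)=h_I(e)=1$. Extend the $A_i$ to a basis of $S_{\sigma-d}$. The number of additional elements is
\[ h_{I_1}(\sigma-d)+h_{I_2}(\sigma-d)-1=h_{I_1}(d)+h_{I_2}(d)-1=\codim T_XN_\lambda.\]
So their equations \eqref{eqM} have independent linear parts. They define a smooth germ in which $\Theta\times0$ is a smooth divisor $s=0$. On this germ the other $n$ equations have the stated form.
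\end{proof}

\begin{example}\label{exaQuintic}
Consider two planes with $(d,c,k)=(5,1,1)$ or $(3,3,3)$. Then $m=n=1$ and $A_1=z_1$. The quadric is a nonzero multiple of $\rho(br_1)$, where $b\Delta=r_1p_1$. So $\psi_1(\theta,0)$ vanishes precisely on $\Theta_0$. Hence $(N_\lambda)_{\red}\neq N$ if and only if $\Delta=0$, which is the case for the Fermat hypersurface. Here the further components have the same dimension as $N$.
\end{example}

\begin{proof}[End of the proof of Theorem~\ref{thmSupp}]
Let $d\leq5$ and $e\geq0$. We construct an $X$ with $(N_\lambda)_{\red}\neq N$ by induction on $k$. For $(k,d)=(2,3)$ and $(1,4)$ every $X$ will do, since $N$ has codimension two and $N_\lambda$ is given by one equation. For $(k,d)=(1,5)$ we use Example~\ref{exaQuintic}.

For the induction step we use the cone construction of \cite[Section 4]{Klo}. To any smooth $X=V(f)$ attach $\tilde X=V(f+z(w^{d-1}+z^{d-1}))\subset\Ps^{2k+3}$, where $z,w$ are new variables. The section $z=0$ of $\tilde X$ is the cone over $X$, and its blow-up at the vertex is a $\Ps^1$-bundle over $X$. Pulling back and pushing forward gives a morphism $H^{2k}(X,\Q)\to H^{2k+2}(\tilde X,\Q)(1)$ of variations of Hodge structure over $U_d$. It sends the class of a subvariety to the class of its cone.

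Modulo the classes of linear sections this morphism is nonzero, since planes go to planes. So it is injective, by the irreducibility of the monodromy on primitive cohomology \cite[Theorem 3.27]{Voi}. Thus a rational class is a Hodge class if and only if its image is. The cones over $\Pi_1$ and $\Pi_2$ again meet in codimension $c$, and points of $N_\lambda\setminus N$ near $X$ yield such points near $\tilde X$.
\end{proof}

We end with an example in which one of the two cycles is not linear.

\begin{example}
Let $X$ be an octic surface containing a line $Y_1$ and a disjoint complete intersection $Y_2$ of two cubics, as in \cite{MovOct}. Then $c=2$, $e=0$, and $B$ has socle degree $4$. Lemma~\ref{lemEq} applies with the four forms $x_iy_j$, and $\codim T_XN_\lambda=35-4=31$. Up to a unit the functions $\psi_i(\theta,0)$ are the $\rho(Q^{ij})$. Their differentials are independent, as one sees by varying $Q$.

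At the Fermat octic considered in \cite{MovOct} the matrix $Q$ is diagonal, and the binary quartic $Q_{ii}$ lies in $\langle x_i,y_i\rangle$. So all four functions vanish there. Hence for $\lambda\neq0,-1$ the germ $N_\lambda$ has two components: the locus $N$, of codimension $32$ and multiplicity two, and a smooth component of codimension $35$. The smoothness in codimension $31$ predicted by \cite[Conjecture 1]{MovOct} therefore holds only for $\lambda=-1$.
\end{example}

\end{document}
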